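\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\Ga{\Gamma}
\newcommand\E{\mathbb E}
\renewcommand\Pr{\mathbb P}
\newcommand\T{\mathcal T}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Po{\operatorname{Po}}
\newcommand\Op{O_{\mathrm p}}
\newcommand\dtv{d_{\mathrm{TV}}}

\title{The distribution of the diameter of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the distribution of the diameter of $G(n,p)$, up to $o(1)$ in total variation, throughout the supercritical range. One formula, written in terms of a Poisson branching process, applies whenever $(np-1)^3n\to+\infty$ and $n^2(1-p)\to\infty$. This sharpens the three main theorems of Riordan and Wormald. It gives the limit laws when $np$ is constant, the probabilities of the two likely values when $np\to\infty$, and a local limit theorem with explicit constants when $np\to1$. We also show that the known limit laws inside and just below the critical window hold in total variation.
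\end{abstract}

\section{Introduction and main results}

By the \emph{diameter} $\diam(G)$ of a graph $G$ we mean the greatest finite distance $\dist(x,y)$ between two of its vertices. A pair attaining it is \emph{diametral}. Our subject is the diameter of the binomial random graph $G=G(n,p)$, and we write $np=\la=1+\eps$ throughout. Riordan and Wormald~\cite{RW} located this random variable to within the order of its fluctuations, treating separately the ranges where $\la>1$ is constant, $\la\to\infty$, and $\la\to1$ from above. Our aim is to find its distribution in all three ranges at once.

To state the answer, suppose that $\la>1$. Let $\T$ be a Galton--Watson tree with $\Po(\la)$ offspring and generation sizes $X_t$, and let $s$ be its survival probability. The limit $W=\lim X_t/\la^t$ is almost surely positive on survival. Let $\omega$ be the restriction of its law to $(0,\infty)$, a measure of mass $s$. Conditioned to be finite, $\T$ becomes the \emph{dual tree}, whose offspring law is $\Po(\mu)$ with $\mu=\la(1-s)<1$. (See~\cite{AN}; in~\cite{RW}, $\mu$ is called $\la_\star$.) Writing $H$ for the height of the dual tree, set
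\[
 \theta=\theta(\la)=\lim_{t\to\infty}\mu^{-t}\,\Pr(H=t).
\]

For a measure $\pi$ on $(0,\infty)$, let $(w_i)$ be the points of a Poisson process with intensity $\pi$, let $E_{ij}$ be independent exponential variables of mean $1$, and put
\[
 R(\pi)=\sup_{i<j}\frac{E_{ij}}{w_iw_j},
\]
an empty supremum being $0$. Here is the main result.

\begin{theorem}\label{main}
Suppose that $\eps^3n\to+\infty$ and $n^2(1-p)\to\infty$, and let
\[
 D=\Bigl\lceil\log_\la\bigl((1-1/\la)\,n\,R(\theta n\omega)\bigr)\Bigr\rceil .
\]
Then $\dtv\bigl(\diam(G(n,p)),D\bigr)\to0$.
\end{theorem}

Neither hypothesis can be dropped. If $\eps^3n$ is bounded, the Poisson process is empty with probability bounded away from $0$. If $n^2(1-p)$ is bounded, $G$ is complete with probability bounded away from $0$, whereas $D=2$ with high probability (whp).

The formula simplifies in each of the classical ranges. We begin with constant average degree.

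\begin{corollary}\label{const}
Fix $\la>1$, and let $\nu(A)=\lim_{t\to\infty}\mu^{-t}\Pr(\la^tW\in A)$ for Borel sets $A\subset(0,\infty)$. Let $n\to\infty$ along a sequence for which the fractional parts of $\log n/\log(1/\mu)$ and $\log n/\log\la$ tend to $\alpha$ and $\beta$. Then
\[
 \diam(G)-\Bigl\lfloor\frac{\log n}{\log\la}\Bigr\rfloor-2\Bigl\lfloor\frac{\log n}{\log(1/\mu)}\Bigr\rfloor
 \ \xrightarrow{\ d\ }\ \Bigl\lceil\beta+\log_\la\bigl((1-1/\la)R(\theta\mu^{-\alpha}\nu)\bigr)\Bigr\rceil .
\]
\end{corollary}

Just above the critical window the Poisson process becomes homogeneous, and the limit contains no unevaluated constant.

\begin{corollary}\label{near}
If $\eps\to0$ and $\eps^3n\to+\infty$, then $\diam(G)$ is within $o(1)$ in total variation of
\[
 \Bigl\lceil\frac{\log(\eps^3n)}{\log\la}+2\,\frac{\log(\eps^3n)}{\log(1/\mu)}+\frac{\log R(8\,dx)}{\eps}\Bigr\rceil .
\]
\end{corollary}

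For large average degree there is a closed form.

\begin{corollary}\label{dense}
If $\la/(\log n)^{3/2}\to\infty$ and $n^2(1-p)\to\infty$, then, uniformly in the integer $d$,
\begin{equation}\label{denseeq}
 \Pr(\diam(G)\le d)=\exp\Bigl(-\frac{n^2}2\exp\Bigl(-\frac{\la^d}n+\frac{4\log^2n}{\la}\Bigr)\Bigr)+o(1).
\end{equation}
\end{corollary}

When $\la\to1$ the diameter is spread over many values, so approximation in total variation is stronger than a limit law. The extra ingredient is the next theorem, which holds across the whole phase transition.

\begin{theorem}\label{smooth}
Let $\eps\to0$, with either sign, and set $\ell=\min\{|\eps|^{-1},n^{1/3}\}$. For integers $k=o(\ell)$ we have $\dtv(\diam(G),\diam(G)+k)\to0$. Consequently, if $(\diam(G)-b_n)/\ell$ converges in distribution to a variable $\Xi$ with a density, then $\dtv(\diam(G),\lceil b_n+\ell\,\Xi\rceil)\to0$.
\end{theorem}

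We now compare these statements with earlier work. For constant $\la>1$, after bounds of Chung and Lu~\cite{CL}, the first-order asymptotics were found by Fernholz and Ramachandran~\cite{FR} and by Bollob\'as, Janson and Riordan~\cite{BJR}. Riordan and Wormald~\cite[Theorem 1.1]{RW} showed that the left side of Corollary~\ref{const} is $\Op(1)$, that is, bounded in probability. They indicated that their method would give a law depending on the two fractional parts, but did not state or prove one. Hartmann and M\'ezard~\cite{HM} studied the distribution numerically.

For $\la\to\infty$ with $\la\le n^{1/1000}$, \cite[Theorem 1.2]{RW} gives concentration on two values, and on one for most $\la$. The probabilities of the two values were known when $\la/\log^3n\to\infty$: there Bollob\'as~\cite{B} obtained \eqref{denseeq}, without the term $4\log^2n/\la$. Theorem~\ref{main} gives these probabilities in all cases. Corollary~\ref{dense} shows that Bollob\'as's formula persists while $\la/\log^2n\to\infty$, and needs correcting when $\la$ has order $\log^2n$.

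In the setting of Corollary~\ref{near}, Ding, Kim, Lubetzky and Peres~\cite{DKLP} found the first-order term, and \cite[Theorem 1.3]{RW} has error $\Op(1/\eps)$. A weak limit is stated, with an outline of proof, as \cite[Theorem 5.1]{RW}. It involves an implicitly defined constant $\gamma_1$, and comparison with Corollary~\ref{near} gives $\gamma_1=2$. Inside the window and just below it, limit laws with densities are due to Addario-Berry, Broutin and Goldschmidt~\cite{ABG} and to {\L}uczak~\cite{L}. Theorem~\ref{smooth} upgrades both to total variation. We do not address rates of convergence or convergence of moments.

The form of $D$ has a simple explanation. Suppose that the neighbourhoods of two vertices grow like $w\la^t$ and $w'\la^t$. Then their distance exceeds $d$ with probability about $e^{-\tau_dww'}$, where
\[
 \tau_d=\frac{\la^{d+1}}{\eps n}.
\]
This is familiar from work on typical distances, such as~\cite{HHM}. Vertices with small $w$ occur in clusters, deep in pendant trees, and only one deepest vertex of each tree matters. A dual tree has on average $\mu^t$ vertices at depth $t$, but has height exactly $t$ with probability about $\theta\mu^t$. So the $n$ vertices behave like $\theta n$ independent ones.

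From~\cite{RW} we take the branching process viewpoint and the picture of a maximum over pairs of Poisson points. The proof differs in that it never identifies which values of $w$ produce the diameter, a question whose answer changes repeatedly as $\la$ grows. We compute the joint law of boundedly many distances by Janson's inequality, and pass to all pairs by a general truncation lemma. Sections~\ref{bp} and~\ref{nbhd} contain these tools. Sections~\ref{small} and~\ref{large} prove that
\begin{equation}\label{kolm}
 \sup_d\bigl|\Pr(\diam(G)\le d)-\Pr(D\le d)\bigr|\to0 .
\end{equation}
Section~\ref{crit} completes the proofs of the two theorems, and Section~\ref{special} derives the corollaries.

\section{Branching process preliminaries}\label{bp}

Until Section~\ref{crit} we assume the hypotheses of Theorem~\ref{main}. The letters $c,C$ denote positive constants, independent of $\la$ and $n$, that may change between occurrences. We pass to subsequences freely. From $1-s=e^{-\la s}$ we have, uniformly in $\la>1$,
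\begin{equation}\label{basic}
 s\asymp1-\mu\asymp\eps/\la,\qquad c\la s\le\log(1/\mu)\le\la s,\qquad\log\la\ge cs .
\end{equation}
Set
\[
 \La=s^3n,\qquad L=\log\La,\qquad t_0=\Bigl\lfloor\frac L{\log(1/\mu)}\Bigr\rfloor,\qquad d_0=2t_0+\Bigl\lfloor\frac L{\log\la}\Bigr\rfloor .
\]
Thus $\La\to\infty$ and $1\le\La\mu^{t_0}\le e^\la$. A quantity is \emph{negligible} if it is $O(\La^{-A})$ for every constant $A$.

\subsection{Heights and martingale limits}

Write $a_t=\Pr(H\ge t)$.

\begin{lemma}\label{height}
(a) We have $a_t\le\min\{\mu^t,2/t\}$, and $a_t\le Cs\mu^t$ for $t\ge1/s$.

(b) The limit $\theta$ exists, and $cs^2\le\theta\le\min\{1,Cs^2\}$. Also $\theta\sim2\eps^2$ as $\la\to1$, and $\theta\to1$ as $\la\to\infty$. If $st\to\infty$, then $\Pr(H=t)\sim\theta\mu^t$.

(c) Given $H=t$, the dual tree has expected size at most $(t+1)/(1-\mu)$.
\end{lemma}
\begin{proof}
Since $a_{t+1}=1-e^{-\mu a_t}$, we have $1/a_{t+1}=1/(\mu a_t)+c_t$, where $\frac12\le c_t\le1$ and $c_t=\frac12+O(a_t)$. Hence
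\[
 \mu^t/a_t=1+\sum_{0\le i<t}c_i\mu^{i+1},
\]
which gives (a). Let $\theta_t=\mu^{-t}(a_t-a_{t+1})$. By the mean value theorem, $e^{-\mu a_t}\le\theta_{t+1}/\theta_t\le1$. So $\theta$ exists, and as $a_{t+1}\le\mu a_t$ we have $\theta\le\theta_t\le\theta e^{a_t/(1-\mu)}$. The display shows that $\theta=(1-\mu)/(1+\sum_ic_i\mu^{i+1})$, and (b) follows.

For (c), compare \cite[Lemma 4.23]{RW}. Conditioning on $H=t$ forbids subtrees of height at least $t$ at the children of the root. It also conditions the Poisson number of such subtrees of height $t-1$ to be positive, which raises its mean by at most $1$. So the conditional expected sizes $e_t$ satisfy $e_t\le e_{t-1}+1/(1-\mu)$.
\end{proof}

The \emph{skeleton} of $\T$ consists of the particles with infinitely many descendants; let $Z_t$ count those in generation $t$. We use the following standard facts~\cite{AN,RW}. Given survival, the skeleton is a Galton--Watson tree with offspring generating function $f(x)=(1-s)(e^{\la sx}-1)/s$, and $\T$ is obtained by rooting an independent dual tree at each of its particles. In particular $\Pr(Z_t=1)=s\mu^t$. Given $Z_t$, the variable $\la^tW$ is a sum of $Z_t$ independent copies of $W$, each conditioned to be positive.

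\begin{lemma}\label{tail}
For real $t$ in (a), and integers $t\ge h\ge0$ in the other parts:
\begin{itemize}
\item[(a)] $\Pr(0<sW\le\la^{-t})\le e^{C\la}s\mu^t$;
\item[(b)] $\Pr(sW\le\la^{-t},\ Z_h\ge2)\le e^{C\la}s\mu^{2t-h}$;
\item[(c)] $\Pr(0<sW\le2\la^{-t})\ge s\mu^t/2$;
\item[(d)] if $t,M\ge1/s$, then $\Pr(0<X_t<M)\le e^{C\la}s\mu^{t-\log_\la(4sM)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x_t=\E(e^{-\la^tsW}\mid W>0)$, so that $x_{t+1}=f(x_t)$. Given $W>0$, the variable $sW$ has mean $1$ and second moment $s\la/\eps=O(1)$. Thus $1/e\le x_0\le1-c$. From $f(x)\le\mu x+(1-\mu)x^2$ we get $x_{t+1}\le(1-cs)x_t$, so $\sum_{t\ge0}x_t=O(1/s)$. From $f(x)\le\mu xe^{\la sx}$ we then get $x_t\le e^{C\la}\mu^t$.

Markov's inequality gives (a) for integers $t\ge0$. Rounding $t$ costs a factor $1/\mu\le e^\la$, and negative $t$ are trivial. Similarly, (b) follows from
\[
 \E\bigl(e^{-\la^tsW};Z_h\ge2\bigr)=\E\bigl(x_{t-h}^{Z_h};Z_h\ge2\bigr)\le(x_{t-h}/x_0)^2\,sx_h .
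\]
For (c), condition on $Z_t=1$ and use Markov's inequality. In (d), trees that die out contribute at most $a_t$. Given survival and $X_t<M$, the mean of $s\la^tW$ is that of $Z_t$, which is at most $1+sM\le2sM$. So surviving trees contribute at most $2\Pr(0<sW\le4sM\la^{-t})$, and (a) applies.
\end{proof}

\begin{lemma}\label{conc}
Let $\chi(z)=\log\E e^{zW}$. For $|z|\le\eps/4$ we have $z\le\chi(z)\le z+4z^2/\eps$. Hence, for $0<\delta\le1$, the average of $b$ independent copies of $W$ differs from $1$ by more than $\delta$ with probability at most $2e^{-\delta^2\eps b/16}$.
\end{lemma}
\begin{proof}
The functions $\chi_t(z)=\log\E e^{zX_t/\la^t}$ satisfy $\chi_0(z)=z$ and $\chi_{t+1}(z)=\la(e^x-1)$, where $x=\chi_t(z/\la)$. Jensen's inequality gives the lower bound for $\chi_t$ and $\chi$. If the upper bound holds for $\chi_t$, then $|x|\le2|z|/\la\le1$, so
\[
 \chi_{t+1}(z)\le\la(x+x^2)\le z+\frac{4z^2}{\eps\la}+\frac{4z^2}\la=z+\frac{4z^2}\eps .
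\]
Now apply Fatou's lemma, and then Chernoff's method with $z=\pm\delta\eps/8$.
\end{proof}

\subsection{The random variable $D$}

Write $\Phi(\pi,\tau)=\Pr(R(\pi)\le\tau)$, so that $\Pr(D\le d)=\Phi(\theta n\omega,\tau_d)$. Let $|\pi|$ be the mass of $\pi$.

\begin{lemma}\label{tight}
We have $D=d_0+\Op(1/s)$. For each $\delta>0$ there is a constant $b$ such that, for large $n$, with probability at least $1-\delta$ the pair attaining $R(\theta n\omega)$ consists of points with $sw_i\le\la^{b/s-t_0}$.
\end{lemma}
\begin{proof}
Put $U_i=s\la^{t_0}w_i$, $R'=\max E_{ij}/(U_iU_j)$ and $\zeta=\la^{1/s}\ge\max\{\la,1+c\}$. Let $I(x)$ be the expected number of $U_i$ that are at most $x$. By \eqref{basic} and Lemmas~\ref{height} and~\ref{tail}, for $a\ge1$,
\begin{equation}\label{intens}
 I(\zeta^{-a})\le e^{(C-ca)\la},\qquad I(\zeta^a)\le e^{(C+a)\la},\qquad I(2\zeta^a)\ge c\min\{e^{ca},\La\}.
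\end{equation}
So for a large constant $a$, with probability at least $1-\delta/2$ we have $\min U_i\ge\zeta^{-a}$ and $R'\ge\zeta^{-a}$. On this event, a maximizing pair whose larger point lies in $(\zeta^k,\zeta^{k+1}]$ has $E_{ij}\ge\zeta^{k-2a}$. The expected number of such pairs with $k\ge b$ is at most
\[
 \sum_{k\ge b}e^{2(C+k+1)\la}\exp\bigl(-\la(1+c)^{k-2a-1}\bigr).
\]
This is below $\delta/2$ for large $b$, uniformly in $\la$, which proves the second statement. Among the points $U_i\le\zeta^b$ the largest $E_{ij}$ is $\Op(\la)$, by \eqref{intens}. Hence $R'=\zeta^{\Op(1)}$. Finally, $D=2t_0+\lceil\log_\la(\eps s^2nR'/\la)\rceil$ and $\eps s^2n/\la\asymp\La$.
\end{proof}

\begin{lemma}\label{stable}
Suppose that $|\pi|=O(\La)$, $\rho\to1$ and $\delta=O(L^{-2})$. Then $\Phi(\rho\pi,(1+\delta)\tau)=\Phi(\pi,\tau)+o(1)$, uniformly in $\tau$.
\end{lemma}
\begin{proof}
We change one argument at a time, so may take $\rho\le1$ and $\delta\ge0$. If each point is retained with probability $\rho$, the maximizing pair survives with probability $\rho^2\to1$.

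Next, whp every $E_{ij}$ is at most $3L$. Examine the pairs with $\tau w_iw_j\le3L$ in turn, until one has $E_{ij}>\tau w_iw_j$. By lack of memory, this pair has $E_{ij}\le(1+\delta)\tau w_iw_j$ with probability at most $3L\delta$. So $\Pr(\tau<R(\pi)\le(1+\delta)\tau)\to0$.
\end{proof}

\section{Neighbourhoods and distances in the graph}\label{nbhd}

In this section $\la\le L^5$. Set
\[
 M=\lceil L^{20}/s\rceil,\qquad Q=\La^{1/20},\qquad V=Q^2/s^2 .
\]
We work in $G(n',p)$, where $n-O(V)\le n'\le n$. Let $\Ga_t(x)$ be the set of vertices at distance $t$ from $x$. The \emph{ball} $B(x,t)$ has \emph{boundary} $\Ga_t(x)$ and \emph{interior} $\bigcup_{i<t}\Ga_i(x)$; its edges are those meeting the interior. Breadth-first search, in order of labels, gives it a spanning tree, the \emph{search tree}.

A ball or rooted tree of radius $t$ is \emph{regular} if it has at most $V$ vertices, at most $Q/s$ in each generation, and at least $M$ in its boundary $A$. Its \emph{weight} is then $|A|\la^{-t}$.

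\subsection{Comparison with the branching process}

Our first lemma is a version of \cite[Lemmas 4.7 and 4.8]{RW}.

\begin{lemma}\label{trees}
Fix $k$, and let $x_1,\dots,x_k$ be distinct vertices. Let $T_i$ be rooted trees of height at most $t_i$, with at most $V$ vertices, of which at most $Q/s$ have depth $t_i$. The probability that the balls $B(x_i,t_i)$ are disjoint and isomorphic to the $T_i$ is
\[
 (1+O(\La^{-1/2}))\prod_i\Pr(\T_{\le t_i}\cong T_i).
\]
If all generations have size at most $Q/s$, the same holds with search trees in place of balls. Given these search trees, the balls are trees with probability $1-O(\La^{-1/2})$.
\end{lemma}
\begin{proof}
Suppose the trees have $v$ vertices in all, $u$ of them interior. Apart from a common automorphism factor, the two probabilities are
\[
 (n'-k)_{v-k}\,p^{v-k}(1-p)^{un'-\binom{u+1}2-(v-k)}\qquad\text{and}\qquad\la^{v-k}e^{-\la u}.
\]
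With $z=n-n'$, the logarithm of their ratio is
\begin{equation}\label{ratio}
 \frac{\la(zu+u^2/2)-(zv+v^2/2)}n+O\Bigl(\frac{\la^2v}n+\frac{(z+v)^3}{n^2}\Bigr).
\end{equation}
As $v-u=O(Q/s)$, the main term is $O((\eps V^2+VQ/s)/n)$. So \eqref{ratio} is $O(\la^2Q^4/\La)$. Given the search trees, only $O(VQ/s)$ pairs meeting the interiors are untested, and $pVQ/s=\la Q^3/\La$. This gives the remaining claims.
\end{proof}

Suppose we reveal $\T$ up to a stopping time, and declare certain regular outcomes \emph{live}. Let $\hat\omega$ be the law of the weight $w$, restricted to live outcomes. By Lemma~\ref{conc}, given a live outcome,
\begin{equation}\label{wW}
 |W/w-1|\le L^{-2}\quad\text{except with negligible probability.}
\end{equation}
In particular $|\hat\omega|\le2s$. Suppose also that $ms=O(\La)$ and $m\,\Pr(W>0,\text{ not live})\to0$. Among $\Po(m)$ independent copies of $\T$, whp the live ones are exactly those that survive, and all satisfy the inequality in \eqref{wW}. Lemma~\ref{stable} then gives, uniformly in $\tau$,
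\begin{equation}\label{hat}
 \Phi(m\hat\omega,\tau)=\Phi(m\omega,\tau)+o(1).
\end{equation}

\subsection{When neighbourhoods meet}

There is no need to follow the growth of a regular ball any further. We count connecting paths instead.

\begin{lemma}\label{meet}
Fix $k$, and condition on $k$ disjoint regular balls with centres $x_i$ and weights $w_i$. Uniformly over the balls, integers $d$ and graphs $F$ on $\{1,\dots,k\}$, up to a negligible additive error,
\[
 \Pr\bigl(\dist(x_i,x_j)>d\text{ for all }ij\in F\bigr)=(1+o(1))\prod_{ij\in F}e^{-\tau_dw_iw_j}.
\]
Except with negligible probability, the balls lie in one component, which has at least $n/(3M)$ vertices.
\end{lemma}
\begin{proof}
Let the balls have radii $t_i$ and boundaries $A_i$, and let $A=\bigcup A_i$. Pairs of vertices avoiding the interiors are untested. Put $l_{ij}=d-t_i-t_j$ and
\[
 m_{ij}=\frac{|A_i||A_j|}n\sum_{1\le t\le l_{ij}}\la^t=\tau_dw_iw_j+O(Q^2/\La).
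\]
Suppose first that $m_{ij}\le L^8$ for all $ij\in F$. Then all these $l_{ij}$ are less than some $l=O(L/s)$.

For $ij\in F$, an \emph{$ij$-link} is a potential path from $A_i$ to $A_j$, of length at most $l_{ij}$, whose inner vertices avoid all the balls. The expected number present is $m_{ij}(1+O(l(l+V)/n))=m_{ij}+o(1)$.

Fix any link $P$. We bound $\sum p^{|E(P')\setminus E(P)|}$ over the $ij$-links $P'\ne P$ that share an edge with $P$. Cut $P'$ at the vertices of $P$ and discard the edges of $P$. This leaves a sequence of $r\ge1$ subpaths, which determines $P'$. Let $e\in\{0,1,2\}$ be the number of ends of $P'$ not on $P$; note that $(r,e)\ne(1,2)$. There are at most $2|A_i||A_j|M^{e-2}$ choices for these ends, and $l^{2r-e}$ for the other ends of the subpaths. If the subpaths have total length $t$, there are at most $l^{r-1}$ choices for their lengths and $n^{t-r}$ for their inner vertices. So the sum is at most
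\[
 2m_{ij}\sum_{(r,e)\ne(1,2)}\Bigl(\frac{l^3}n\Bigr)^{r-1}\Bigl(\frac lM\Bigr)^{2-e}=O(L^{-11}).
\]
The correlation term in Janson's inequality \cite[Section 2.2]{JLR} is therefore $O(L^{-3})$. Hence no link is present with probability at most $\exp(-\sum_Fm_{ij}+o(1))$, which is the upper bound.

Conversely, suppose that $\dist(x_i,x_j)\le d$. The untested edges of a shortest path form $r\ge1$ edge-disjoint paths, of total length at most $l_{ij}$, with ends in $A$ and inner vertices outside the balls. The first starts in $A_i$ and the last ends in $A_j$. The expected number of such systems is at most
\[
 m_{ij}\sum_{r\ge1}(l|A|^2/n)^{r-1}=m_{ij}+o(1).
\]
Each is present with probability at most $p=o(L^{-8})$, so Harris's inequality gives the matching lower bound.

If some $m_{ij}>L^8$, reduce $l_{ij}$ until $L^2\le m_{ij}\le L^8$; this is possible as $\la\le L^5$. The upper bound for this pair alone shows that both sides of the formula are negligible.

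The last argument applies to any two disjoint sets that avoid the interiors and have sizes between $M$ and $Q/s$: they are joined by a path except with negligible probability. Apply it to each pair of boundaries, and to $A_1$ with each of $\lceil n/(2M)\rceil$ disjoint $M$-sets outside the balls. Markov's inequality, applied to the number of $M$-sets not joined to $A_1$, gives the final claim.
\end{proof}

\subsection{From a few pairs to all pairs}

Distant pairs can come in very large clusters, since one vertex of small weight may be far from many others. We therefore truncate before taking moments.

For each $n$, suppose we have a finite random set of \emph{objects} with positive weights $w_x$, and two symmetric relations between distinct objects, \emph{far} and \emph{separated}. A tuple is separated if its entries are distinct and pairwise separated. Let $\tau=\tau(n)>0$, and let $\pi=\pi_n$ be a finite measure with $|\pi|\to\infty$. The first hypothesis is:

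\medskip\noindent
(A) For each fixed graph $F$ on $\{1,\dots,k\}$, uniformly over measurable $f:(0,\infty)^k\to[0,1]$,
\[
 \E\sum_{\substack{(x_1,\dots,x_k)\text{ separated}\\ x_i,x_j\text{ far for all }ij\in F}}f(w_{x_1},\dots,w_{x_k})
 =(1+o(1))\int f\prod_{ij\in F}e^{-\tau w_iw_j}\,d\pi^k+o(1).
\]

Fix $K\ge1$. For $K/|\pi|<\rho\le1$, define $v>0$ and then $\eta$ by
\[
 \rho\int e^{-\tau v\bar w}\,\pi(dw)=K,\qquad
 \eta=\frac{\rho^2}2\iint e^{-\tau\bar w\bar w'}\,\pi(dw)\,\pi(dw'),
\]
where $\bar w=\max\{w,v\}$. The first integral decreases continuously and strictly from $|\pi|$ to $0$ as $v$ grows, so $v$ is well defined and $\eta$ is continuous in $\rho$. Take $\rho=1$ if this gives $\eta\le K^2$. Otherwise choose $\rho$ with $\eta=K^2$, which is possible since $\eta\le(\rho|\pi|)^2/2$.

Retain each object with probability $\rho$, and \emph{keep} each far pair of retained objects with probability $e^{-\tau(\bar w_x\bar w_y-w_xw_y)}$, independently. A retained object is \emph{low} if its weight is at most $v$, and \emph{active} if it is low or in a kept pair. Let $Y$, $Y'$ and $N$ count the kept pairs, the low objects and the active objects. Let $\mathcal B$ be the event that some two active objects are not separated. The second hypothesis is:

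\medskip\noindent
(B) For all fixed $K$ and $k$, we have $\E(N^k;\mathcal B)\to0$.

\begin{lemma}\label{transfer}
If (A) and (B) hold, then $\Pr(\text{no pair is far})=\Phi(\pi,\tau)+o(1)$.
\end{lemma}
\begin{proof}
We compare with the Poisson system, whose objects are the points of a Poisson process with intensity $\pi$. Here all pairs are separated, and a pair is far if $E_{ij}>\tau w_iw_j$. Let $Y_*,Y_*'$ be its counts. By the Mecke formula it satisfies (A) with no error terms.

In this system, the number of kept pairs at a retained point of given weight is Poisson with mean at most $K$, with equality at low points. Hence
\begin{equation}\label{poisson}
 \E Y_*=\eta,\qquad\operatorname{Var}Y_*\le(1+2K)\eta,\qquad\E Y_*'\le2\eta/K\le2K .
\end{equation}
Expand $(Y_*+Y_*')^k$ according to the pattern of coincidences among the points involved. There are at most $2^k(2k)^{2k}$ patterns. Each is a graph on at most $2k$ vertices in which every component contains an edge or a low point. Integrating out the leaves of a spanning forest bounds its contribution by $(2K)^{2k}$. So $\E(Y_*+Y_*')^k\le(C_Kk)^{2k}$.

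Expand $(Y+Y')^k$ in the same way, and let $S_k$ be the sum of the terms whose distinct objects are pairwise separated. Applying (A) to each pattern gives
\begin{equation}\label{Sk}
 \E S_k=\E(Y_*+Y_*')^k+o(1)=O(1).
\end{equation}
The remaining terms total at most $N^{2k}\mathbf 1_{\mathcal B}$. So by (B), each moment of $Y+Y'$ is within $o(1)$ of that of $Y_*+Y_*'$. The same holds for $Y$ and $Y_*$. Moments $m_k\le(C_Kk)^{2k}$ satisfy Carleman's condition $\sum m_k^{-1/(2k)}=\infty$ for laws on $[0,\infty)$. Subsequential limits therefore agree, and
\[
 \Pr(Y=0)=\Pr(Y_*=0)+o(1),\qquad\Pr(Y+Y'=0)=\Pr(Y_*+Y_*'=0)+o(1).
\]

If $\eta=K^2$, Chebyshev's inequality gives $\Pr(Y_*=0)\le3/K$. Both probabilities in the lemma are then at most $3/K+o(1)$. Otherwise $\rho=1$, and up to $o(1)$ both lie between $\Pr(Y_*+Y_*'=0)$ and $\Pr(Y_*=0)$. These differ by at most the expected number of low points in no kept pair, which is at most $2Ke^{-K}$. Let $K\to\infty$.
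\end{proof}

\section{The case $\la\le L^{2/3}$}\label{small}

This range includes constant $\la$ and the whole weakly supercritical phase. Set
\[
 q=\lceil s^{-1}\log^2L\rceil,\qquad t_1=t_0+2q,\qquad h=t_0-\Bigl\lceil\frac{L^{3/4}}{\log(1/\mu)}\Bigr\rceil,\qquad m=\theta n\mu^h .
\]
By \eqref{basic}, for any constant $C$ and large $n$,
\begin{equation}\label{par}
 \la^{q/2}\ge(\la L)^C,\qquad e^{C\la}\mu^{q/2}\le L^{-C},\qquad e^{C\la}\mu^{-Cq}=e^{o(L^{3/4})},\qquad\mu^{t_0-h}\le e^{-L^{3/4}} .
\end{equation}
Also $q=o(t_0-h)$, $q=o(L/\log\la)$, $t_1=O(L/s)$ and $sh\to\infty$. Finally, $ms\to\infty$ and $ms=\La^{o(1)}$.

Search from a vertex until a generation is empty or has at least $M$ vertices, or until depth $t_1$. The search is \emph{dead} if its last generation is empty, \emph{live} if that generation has between $M$ and $Q/s$ vertices, and \emph{exceptional} otherwise. A live search reveals a regular ball.

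By the Chernoff bound, the search \emph{overshoots}, ending with more than $Q/s$ vertices, with probability at most $t_1e^{-Q/s}$. Together with Lemmas~\ref{tail}(d) and~\ref{trees}, this shows that in both $\T$ and $G(n',p)$,
\begin{equation}\label{exc}
 \Pr(\text{exceptional})\le L^{-10}s/\La,\qquad\Pr(\text{live})\asymp s .
\end{equation}

A \emph{twig} is a pair $(T,b)$, where $T$ is a tree component of $G-b$ with at most $V$ vertices, exactly one edge joins $T$ to the \emph{base} $b$, and the greatest distance from $b$ to a vertex of $T$ is $h$. The vertices at that distance are its \emph{tips}.

A twig is an \emph{object} if the search from $b$ in $G-T$ is live and the component of $b$ has at least $n/(3M)$ vertices. Its weight is that of the ball found. Two objects are separated if their sets $T\cup\text{ball}$ are disjoint.

The trees of distinct objects are disjoint, and neither contains the other's base. To see this, note that $V=o(n/M)$, so a component containing both can be rooted outside both trees. The trees are cut off from the root by bridges, so are nested or disjoint. They cannot be strictly nested, as they have the same height.

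Let
\[
 D'=2h+\max\dist(b,b'),
\]
the maximum being over pairs of distinct objects $(T,b)$, $(T',b')$. Considering tips, we see that $\diam(G)\ge D'$ whenever $D'$ is finite.

\subsection{Lower bound}

\begin{lemma}\label{lower}
We have $\sup_d|\Pr(D'\le d)-\Pr(D\le d)|\to0$.
\end{lemma}
\begin{proof}
Given $d=d(n)$, call two objects far if their bases are at distance more than $d-2h$. We apply Lemma~\ref{transfer} with $\pi=m\hat\omega$ and $\tau=\tau_{d-2h}$.

First count $k$-tuples of twigs whose trees are disjoint and avoid all the bases. Deleting the $k$ attaching edges turns the trees into components. So by Lemmas~\ref{trees} and~\ref{height}(b),(c), the expected number is
\begin{equation}\label{twigs}
 (1+o(1))\bigl(n\la(1-s)\,\Pr(H=h-1,\ \text{size}\le V)\bigr)^k=(1+o(1))m^k .
\end{equation}
Given the trees, the rest of the graph is a copy $G'$ of $G(n',p)$, and all choices of bases in $G'$ contribute equally. So we may take $b_1,\dots,b_k$ to be independent uniform vertices of $G'$.

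Apart from the condition on component size, we obtain a separated tuple of objects exactly when the searches from the $b_i$ in $G'$ are live and disjoint. Lemmas~\ref{trees} and~\ref{meet} now give (A). The negligible errors, including that from the size condition, are multiplied only by $O((ms)^k)$.

For (B), it suffices to show that for each $k$ the expected number of unseparated $k$-tuples of distinct objects is $o(1)$. Run the searches from $b_1,\dots,b_k$ in turn, each among the vertices of $G'$ not reached earlier. We may disregard overshoots, which have probability $o(s^k/\La)$. Step $i$ is a \emph{collision} if $b_i$ was reached earlier, or if a vertex reached at step $i$ has a neighbour reached earlier.

An unseparated tuple of objects produces a collision. Moreover, each step is a collision or has a search that is not dead, since otherwise the component of $b_i$ has only $O(V)$ vertices. Given the earlier steps, the second alternative has probability $O(s)$.

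To bound the first, note that generation $t$ of the search has expected size $O(Q)$. Indeed, for $t\le1/s$ the expectation is at most $\la^t=O(\la)$, and later generations are non-empty with probability $O(s+a_t)=O(s)$. So the search reaches $O(QL/s)$ vertices on average. An earlier neighbour must lie in one of the earlier boundaries, which contain $O(Q/s)$ vertices. A collision thus has conditional probability
\[
 O(V/n+pQ^2L/s^2)=O(s\La^{-1/2}).
\]
The expected number of unseparated tuples is therefore $O((ms)^k\La^{-1/2})=o(1)$.

By Lemma~\ref{transfer}, \eqref{hat} and \eqref{exc}, we have $\Pr(D'\le d)=\Phi(m\omega,\tau_{d-2h})+o(1)$.

To compare this with $D$, realize the points defining $D$ as the positive martingale limits of $\Po(\theta n)$ copies of $\T$. For the copies with $Z_h=1$, the values $\la^hW$ have intensity $m\omega$. So if only these copies are used, $\Pr(D\le d)$ becomes $\Phi(m\omega,\tau_{d-2h})$. By Lemma~\ref{tight}, whp both maximizing copies have $sW\le\la^{q-t_0}$. By Lemma~\ref{tail}(b) and \eqref{par}, the expected number of such copies with $Z_h\ge2$ is at most $e^{C\la}\mu^{t_0-h-2q}=o(1)$. So whp the restriction does not change $D$.
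\end{proof}

In particular, by Lemma~\ref{tight}, whp $\diam(G)\ge D'>d_0-q$.

\subsection{Upper bound}

We must show that the diameter comes from objects. When $\La$ grows slowly, a union bound over all $n$ vertices is too wasteful. It will be enough, however, to find a well-behaved vertex near each end of a long geodesic. For this we need all balls to be reasonably large. The proof uses the thin-level argument of Nachmias and Peres \cite[Lemma 6.2]{NP}, and a bootstrap over scales of the kind used in~\cite{ANS}.

If $\la\le1+O(1/t)$, then domination by a Poisson branching process and Lemma~\ref{height}(a) give
\begin{equation}\label{arm}
 \Pr(\Ga_t(x)\ne\emptyset)=O(1/t),
\end{equation}
both in $\T$ and in $G(n',p)$ for any $n'\le n$.

\begin{lemma}\label{mass}
Whp, every vertex $x$ in a component of diameter at least $2/s$ has $|B(x,q)|\ge s^{-2}L^{-3}$.
\end{lemma}
\begin{proof}
We may assume that $s<1/L$. We claim that for $1\le r\le1/s$,
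\begin{equation}\label{thin}
 \Pr\bigl(\Ga_r(x)\ne\emptyset,\ |B(x,r)|\le v\bigr)\le Cr^{-1}e^{-cr^2/v}.
\end{equation}
By \eqref{arm} we may assume that $r\le v\le cr^2$. The search reaches depth $r/2$ with probability $O(1/r)$. On the event in question, at least $r/4$ generations between $r/2$ and $r$ have size at most $8v/r$. From such a generation, by \eqref{arm}, the search dies within $Cv/r$ steps with conditional probability at least $1/2$. Choosing these generations greedily, the search must pass at least $cr^2/v$ successive such tests. This proves \eqref{thin}.

Put $v(r)=r^2/\log^2(n/r^3)$, so that $|B(x,1)|\ge v(1)$. Let $r\le1/(2s)$ be a power of two. Suppose that some $x$ as in the lemma has $|B(x,r)|\ge v(r)$ but $|B(x,2r)|<v(2r)$. Then at least $v(r)$ vertices $y$ have $\Ga_r(y)\ne\emptyset$ and $|B(y,r)|<v(2r)$. Writing $u=n/r^3$, by \eqref{thin} and Markov's inequality this has probability at most
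\[
 Cu\log^2u\cdot e^{-c\log^2(u/8)}=O(1/u).
\]
The sum over $r$ is $O(1/\La)$. So whp $|B(x,r)|\ge v(r)$ for all such $x$ and all powers of two $r\le1/s$. The largest of these has $v(r)\ge cs^{-2}L^{-2}$.
\end{proof}

\begin{lemma}\label{upper}
Whp the ends of every diametral pair are tips of distinct objects, and $\diam(G)=D'$.
\end{lemma}
\begin{proof}
Search from each vertex $x$ in $G$, and write $w_x$ for the weight if the search is live. Put $h'=h+q$. Call $x$ \emph{bad} if its search is exceptional, or is live and satisfies one of the following:
\begin{itemize}
\item[(i)] $sw_x\le\la^{-t_0-q}$;
\item[(ii)] $sw_x\le\la^{5q-t_0}$, and the ball is not a tree;
\item[(iii)] $sw_x\le\la^{5q-t_0}$, and the boundary has more than one ancestor at depth $h'$ in the search tree.
\end{itemize}
Note that $sw_x\le\la^{5q-t_0}$ forces the radius to be at least $t_0-5q>h'$.

We claim that $\Pr(x\text{ is bad})=O(L^{-10}s/\La)$. By Lemma~\ref{trees} and \eqref{wW}, at the cost of a constant factor we may work in $\T$ and require also that $0<W\le2w_x$. By Lemma~\ref{tail}(a), case (i) contributes at most $e^{C\la}s\mu^{t_0+q/2}$, and case (ii) at most $e^{C\la}s\mu^{t_0-6q}\La^{-1/2}$.

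In case (iii), outcomes with $Z_{h'}\ge2$ contribute at most $e^{C\la}s\mu^{2t_0-12q-h'}$, by Lemma~\ref{tail}(b). If $Z_{h'}=1$, then one of the dual trees rooted at the first $h'$ skeleton particles reaches depth $t_0-5q$. Given $Z_{h'}=1$ these trees are independent of $W$, so such outcomes contribute at most
\[
 e^{C\la}s\mu^{t_0-6q}\sum_{t\ge t_0-5q-h'}a_t\le e^{C\la}s\mu^{2t_0-11q-h'} .
\]
The claim now follows from \eqref{par} and \eqref{exc}.

Let $d_1=d_0-3q$, so $d_1>2t_1$. Call a pair $x,y$ \emph{bad} if their searches are live and disjoint, $\tau_{d_1}w_xw_y\ge L^2$, and $\dist(x,y)>d_1$. By Lemmas~\ref{trees} and~\ref{meet}, this has probability $s^2$ times a negligible quantity. Since $sn=\La s^{-2}$, whp there are at most $s^{-2}L^{-9}$ bad vertices and at most $s^{-4}L^{-9}$ bad pairs. Assume this, the conclusion of Lemma~\ref{mass}, and that $\diam(G)\ge D'>d_0-q$.

Let $x,y$ be diametral. By counting, there are $x'\in B(x,q)$ and $y'\in B(y,q)$ such that neither vertex is bad and the pair is not bad. As $2t_1<d_1<\dist(x',y')<\infty$, their searches are live and disjoint. Hence $\tau_{d_1}w_{x'}w_{y'}<L^2$. Now $\tau_{d_1}\ge cs^2\la^{2t_0-3q-1}$ and $sw_{y'}>\la^{-t_0-q}$, so $sw_{x'}\le\la^{5q-t_0}$.

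The ball at $x'$ is therefore a tree whose boundary descends from a single vertex $z$ at depth $h'$. Removing $z$ and its descendants leaves a tree attached to the rest of $G$ by one edge. This tree contains $x$ but not $y$, and $\dist(x,z)\ge h$. Let $b$ be the vertex at distance $h$ from $x$ on the path to $z$, and let $T$ be the component of $x$ in $G-b$. No vertex of $T$ is further from $b$ than $x$ is, since it would also be further from $y$. So $(T,b)$ is a twig with tip $x$. In the same way $y$ is a tip of a twig, whose tree is disjoint from $T$.

The search from $b$ in $G-T$ is not dead, since $t_1<\dist(b,y)<\infty$. By \eqref{twigs}, \eqref{exc} and Lemma~\ref{meet}, whp no twig has an exceptional search, or a live search in a component with fewer than $n/(3M)$ vertices. So both twigs are objects, and $\diam(G)\le D'$.
\end{proof}

Lemmas~\ref{lower} and~\ref{upper} prove \eqref{kolm} for $\la\le L^{2/3}$.

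\section{Large average degree}\label{large}

In this section $\la>L^{2/3}$, so $s\to1$, $\theta\to1$, $\La\sim n$ and $\mu\le e^{-\la/2}$.

\subsection{The case $L^{2/3}<\la\le L^5$}

Here the objects are simply vertices. Many pairs of them are close together, so the work lies in checking (B). Set
\[
 r=\lceil\sqrt L\,\rceil,\qquad J=L^{13r}=e^{o(L^{2/3})}.
\]
Call a graph \emph{typical} if its degrees are at most $L^6$, and every $x$ with $\Ga_{\lfloor r/3\rfloor}(x)\ne\emptyset$ has $|\Ga_r(x)|\ge M$. The degree bound implies that balls of radius $2r$ have at most $J$ vertices. Since $\la r\ge L^{7/6}$, the Chernoff bound and Lemmas~\ref{height}(a), \ref{tail}(d) and~\ref{trees} show that $G$ is atypical with negligible probability.

A vertex $x$ is live, and is an object, if $|\Ga_r(x)|\ge M$ and $|B(x,r)|\le J$. Its weight is $w_x=|\Ga_r(x)|\la^{-r}$. By the same estimates, $\T$ survives without being live with negligible probability.

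Two objects are separated if their distance exceeds $2r$, and far if it exceeds $d=d(n)$. By Lemma~\ref{tight}, whp $D>5r$, so by monotonicity it suffices to treat $d\ge5r$. In a typical graph, two vertices at finite distance more than $d$ are both live. By Lemma~\ref{meet}, whp all live vertices lie in one component. So whp $\diam(G)\le d$ if and only if no pair is far.

Lemmas~\ref{trees} and~\ref{meet} give (A), with $\pi=n\hat\omega$, $\tau=\tau_d$ and a negligible additive error. Once (B) is proved, \eqref{kolm} follows from Lemma~\ref{transfer}, \eqref{hat} and Lemma~\ref{stable}. We prove (B) in three steps.

\medskip\noindent\emph{Step 1: $\E N^k=O(J^{2k})$.}
Suppose that $G$ is typical. Select each vertex with probability $1/J$, and discard those within distance $2r$ of another selected vertex. Any given object or far pair survives with probability at least $cJ^{-2}$. So some pairwise separated set contains at least $cJ^{-2}(Y+Y')$ of the low objects and kept pairs. Hence $S_k\ge(cJ^{-2}(Y+Y'))^k$. As $N\le2(Y+Y')$, the claim follows from \eqref{Sk}, whose proof used only (A).

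\medskip\noindent\emph{Step 2: active balls are full.}
Call a ball \emph{full} if it is a tree in which every interior vertex has a child. In $\T$, condition on the subtree formed by generation $r$ and its ancestors, and suppose it has at most $J$ vertices. Each interior vertex has a Poisson number of further children, with mean at most $\mu$. So there are none with probability at least $1-\mu J$. Such children do not affect the weight.

By Lemmas~\ref{trees} and~\ref{meet} and \eqref{poisson}, the expected number of low objects and kept pairs involving a ball that is not full is therefore $O(\mu J+n^{-1/2})$.

\medskip\noindent\emph{Step 3: deleting an edge.}
Implement the random choices by independent uniform variables attached to the vertices and to the pairs, and hold these fixed as the graph varies. Suppose that $G$ is typical and has active vertices $x\ne x'$ with full balls and $\dist(x,x')\le2r$. Let $e$ be a middle edge of a shortest path between them, and let $G'=G-e$. We claim that if $G'$ is typical, then $x$ and $x'$ are active in $G'$. By symmetry we consider only $x$.

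If $\dist(x,x')\ge r$, then half of the path shows that $\Ga_{\lfloor r/3\rfloor}(x)\ne\emptyset$ in $G'$. Otherwise $x$ is interior to the full ball at $x'$, so has degree at least $2$. A branch of its own ball then reaches depth $r$ and avoids $e$. In either case $x$ is live in $G'$. Its weight has not increased, because its ball in $G$ is a tree.

If $x$ is low in $G'$, we are done. If not, it was not low in $G$, so it was in a kept pair $xy$. As $d\ge5r$, the ball at $y$ is unchanged. The pair is still far, and the threshold $e^{-\tau w_x(\bar w_y-w_y)}$ for keeping it has not decreased. This proves the claim.

Given a typical $G'$, each end of $e$ lies within distance $r$ of an active vertex. So there are at most $(JN(G'))^2$ choices for $e$. Since $\Pr(G)=\Pr(G')\,p/(1-p)$, the configuration just considered has probability at most
\[
 2pJ^2\,\E N^2+n^2\,\Pr(G\text{ is atypical})\le n^{-1+o(1)} .
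\]

Steps 2 and 3 give $\Pr(\mathcal B)\le e^{-L^{2/3}/3}$ for large $n$. By Step 1 and the Cauchy--Schwarz inequality, $\E(N^k;\mathcal B)=O(J^{2k}e^{-L^{2/3}/6})\to0$. This is (B).

\subsection{The case $\la>L^5$}

Here we need only match $D$ with a known result. We evaluate its law in a wider range.

\begin{lemma}\label{Ddense}
If $\la/L^{3/2}\to\infty$, then \eqref{denseeq} holds with $D$ in place of $\diam(G)$.
\end{lemma}
\begin{proof}
From $\chi(z)=\la(e^{\chi(z/\la)}-1)$ and Lemma~\ref{conc}, we have $\chi(z)=z+z^2/(2\la)+o(1)$ for $z=O(L)$. With $\delta=20\sqrt{L/\la}$, the same lemma gives $\Pr(|W-1|>\delta)\le n^{-10}$.

Let $\tau=2L+4L^2/\la+O(1)$. For $|w-1|\le\delta$,
\[
 \chi(-\tau w)=-(\tau-\tau^2/\la)w-\tau^2/(2\la)+o(1).
\]
Exponentiating and averaging over an independent copy $W'$ of $W$, we obtain
\[
 \E e^{-\tau WW'}\sim e^{-\tau+\tau^2/\la}\sim e^{-\tau+4L^2/\la}.
\]
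Whp all the Poisson points lie within $\delta$ of $1$. The sum of $e^{-\tau w_iw_j}$ over pairs of such points has terms $n^{-2+o(1)}$, and hence variance $n^{-1+o(1)}$. It follows that
\[
 \Phi(\theta n\omega,\tau)=\E\prod_{i<j}(1-e^{-\tau w_iw_j})=\exp\bigl(-\tfrac12n^2e^{-\tau+4L^2/\la}\bigr)+o(1).
\]
By monotonicity this holds uniformly in $\tau>0$. Finally, $\tau_d=\la^d/n+o(1)$ if $\tau_d\le3L$, and otherwise both sides of the claimed formula are $1-o(1)$.
\end{proof}

Bollob\'as~\cite{B} proved the following. Let $c>0$ be fixed, let $d=d(n)\ge2$, and suppose that $\la^d=n\log(n^2/c)$ and $\la/\log^3n\to\infty$. Then the diameter equals $d$ and $d+1$ with probabilities tending to $e^{-c/2}$ and $1-e^{-c/2}$.

Suppose that $\la>L^5$ and $2\le d\le\log_\la n+2$. Then $n^{1/d}\ge L^{5-o(1)}$, so this theorem applies to the average degree $(n\log(n^2/c))^{1/d}$ for every fixed $c$. All these graphs are connected whp, and being connected with diameter at most $d$ is an increasing property. Comparison therefore gives \eqref{denseeq} for these $d$.

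At the largest such $d$ both sides tend to $1$, which covers larger $d$. For $d\le1$ both sides tend to $0$, as $n^2(1-p)\to\infty$. With Lemma~\ref{Ddense}, this completes the proof of \eqref{kolm}.

\section{Close to the critical point}\label{crit}

We now pass to total variation. Call a sequence of integer-valued variables $D_1$ \emph{smooth on scale $\ell$} if $\dtv(D_1,D_1+k)\to0$ whenever $k=o(\ell)$. For bounded $\ell$ this is no restriction.

\begin{lemma}\label{upgrade}
Suppose that $D_1$ and $D_2$ are smooth on scale $\ell\ge1$, that $D_1=b_n+\Op(\ell)$, and that $\sup_d|\Pr(D_1\le d)-\Pr(D_2\le d)|\le\kappa$, where $0<\kappa\to0$. Then $\dtv(D_1,D_2)\to0$.
\end{lemma}
\begin{proof}
Let $k=\lceil\ell\sqrt\kappa\,\rceil$, and add to each variable an independent uniform element of $\{0,\dots,k-1\}$. This changes each law by $o(1)$ in total variation. The new point probabilities differ by at most $2\kappa/k$. Summing over any interval of length $O(\ell)$ gives $O(\sqrt\kappa)$.
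\end{proof}

Let $\eps$, $\ell$ and $k\ge1$ be as in Theorem~\ref{smooth}. Set $g=\lceil\sqrt{k\ell}\,\rceil$, so that $k=o(g)$ and $g=o(\ell)$. We shall lengthen a diametral path by splicing a small tree component into it. This extends the argument in the introduction of~\cite{RW}, where two isolated vertices are appended. First we need a place to splice. Inside the window we find one using a form of the wedge condition of~\cite{RW}.

\begin{lemma}\label{bridge}
Whp $\diam(G)\ge3g$, and no end of a diametral pair is within distance $g$ of a cycle.
\end{lemma}
\begin{proof}
If $\eps^3n\to+\infty$, this follows from Lemma~\ref{upper}, since $h/\ell\to\infty$.

If $\eps^3n\to-\infty$, then $\diam(G)/\ell\to\infty$ in probability~\cite{L}. The expected number of cycles of length $i$ is at most $\la^i/i$, so all cycles have length $\Op(\ell)$. By \eqref{arm}, the expected number of cycles having a vertex at distance exactly $t$ is $O(\sum_i\la^i/t)=O(\ell/t)$. So the components containing cycles have diameter $\Op(\ell)$, and the diameter is attained only in trees.

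Suppose that $\eps^3n=O(1)$. We use the following known facts \cite{A,NP,LPW,ABG2}. For each $\delta>0$, with probability at least $1-\delta$ and with constants depending on $\delta$:
\begin{itemize}
\item the diameter is $\Omega(\ell)$, and is attained only among the $O(1)$ largest components;
\item each of these has $\Theta(\ell^2)$ vertices and, unless it is a tree, a $2$-core with $\Theta(\ell)$ vertices.
\end{itemize}
Condition on the vertex set of one such component, of size $v$, and on its $2$-core, of size $u$. The trees rooted at the core vertices are distributed as independent $\Po(1)$ Galton--Watson trees conditioned to have total size $v$.

Without conditioning, $u$ such trees have total size $i$ with probability $(u/i)\Pr(\Po(i)=i-u)$. By Stirling's formula this is $O(u^{-2})$ uniformly in $i$, and is $\Omega(u^{-2})$ at $i=v$. So the joint law of any $\lfloor u/2\rfloor$ of our trees has bounded density with respect to the unconditioned law.

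Choose a set of $O(u/g)$ core vertices such that every core vertex is within distance $g$ of the set. Suppose that $x,y$ are diametral and that $x$ is within $g$ of the core. Then $x$ is within $2g$ of a chosen vertex $z$. List the core vertices $z_1,z_2,\dots$ by distance from $z$, so that $\dist(z_i,y)\ge\diam(G)-2g-i$. The tree at $z_i$ has height at most $2g+i$, unless it contains $y$.

A critical Poisson tree has height more than $t$ with probability $(2+o(1))/t$~\cite{AN}. So for independent trees, the expected number of $i\le u/2$ violating the height bound is $(2+o(1))\log(u/g)$. The probability of at most one violation is then at most $(g/u)^{2-o(1)}$. A union bound over the $O(u/g)$ choices of $z$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
An \emph{insert} is an ordered pair $(u,u')$ of vertices such that $u'\in\Ga_{k-1}(u)$, $|\Ga_{k-1}(u)|\le g$, and the component of $u$ is a tree with at most $g^2$ vertices, all within distance $g/3$ of $u$. We claim that whp the number $I$ of inserts is $(1+o(1))n$.

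For one or two entire components of this size, \eqref{ratio} is $O((|\eps|g^4+g^2)/n+g^6/n^2)=o(1)$. So we may calculate in $\T$. Summing over a marked particle in generation $k-1$ gives $\la^{k-1}\sim1$ times the law of a path on $k$ vertices with an independent copy of $\T$ rooted at each vertex.

By \eqref{arm}, all $k$ copies have height below $g/4$ with probability $1-O(k/g)$. Up to that height they contain $O(kg)$ vertices on average, of which $O(k)$ on average are at distance $k-1$ from the root. So the conditions for an insert hold whp, and $\E I\sim n$. A component contains at most $g^3=o(n)$ inserts, so $\E I^2\le(1+o(1))n^2$. The claim follows.

Suppose that $G$ satisfies this claim and Lemma~\ref{bridge}. Let $x$ be the smallest vertex that is in a diametral pair, and let $y$ be its smallest partner. Let $ab$ be the edge of a shortest $x$--$y$ path with $\dist(x,a)=g-1$ and $\dist(x,b)=g$. It is a bridge. For any insert $(u,u')$, form $G'$ by replacing $ab$ with the two edges $au$ and $u'b$.

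Distances across $ab$ increase by $k$, and all other finite distances of $G$ are unchanged. Every inserted vertex is within distance $g$ of both $a$ and $b$. So its distance to a vertex $z$ on the side of $b$ is at most $\dist_G(x,z)$, and to a vertex $z$ on the side of $a$ is at most $\dist_G(y,z)$. Hence $\diam(G')=\diam(G)+k$, and the diametral pairs of $G'$ are exactly those of $G$ that $ab$ separates.

In particular, $x$ is still the smallest vertex in a diametral pair. On every shortest path in $G'$ from $x$ to a partner, the vertices $a,u,u',b$ occupy positions $g-1$, $g$, $g+k-1$ and $g+k$. So $G'$ determines $(G,u,u')$.

Now $\Pr(G')=\Pr(G)\,p/(1-p)$ and $Ip=1+o(1)$. Hence, uniformly over sets $S$ of integers,
\[
 \Pr(\diam(G)\in S+k)\ge\Pr(\diam(G)\in S)-o(1).
\]
This is the first statement. If $\Xi$ has a density, then $\lceil b_n+\ell\,\Xi\rceil$ is smooth on scale $\ell$, by continuity of translation in $L^1$. Lemma~\ref{upgrade} gives the second statement.
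\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{kolm} and Lemmas~\ref{tight} and~\ref{upgrade}, it remains to check that $\diam(G)$ and $D$ are smooth on scale $1/s$ when $s\to0$. The first is Theorem~\ref{smooth}.

For the second, fix $\delta>0$ and use only the points with $sw_i\le\la^{b/s-t_0}$, where $b$ is as in Lemma~\ref{tight}. This changes $D$ with probability at most $\delta$. By \eqref{intens} there are $\Op(1)$ such points. If $k=o(1/s)$, multiplying their variables $E_{ij}$ by $\la^k=1+o(1)$ changes the joint law by $o(1)$ in total variation, and it adds exactly $k$ to the restricted $D$. As $\delta$ is arbitrary, $D$ is smooth.
\end{proof}

\section{The distribution in the three ranges}\label{special}

Corollary~\ref{dense} is immediate from Theorem~\ref{main} and Lemma~\ref{Ddense}.

For the other two corollaries $\la$ is bounded. Suppose that we multiply the points $w_i$ by a factor of order $s\la^{t_0}$, and that the resulting intensities $\pi_n$ satisfy $\pi_n(0,x]\to\pi(0,x]$ for all $x>0$. Then
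\begin{equation}\label{Rconv}
 R(\pi_n)\xrightarrow{\ d\ }R(\pi).
\end{equation}
Indeed, this holds for the maxima over points in any interval $(0,x]$. The proof of Lemma~\ref{tight} uses only the bounds \eqref{intens}, which pass to the limit. It shows that for $\pi_n$ and $\pi$ alike, the restricted maximum is the true one with probability close to $1$ when $x$ is large. Also $R(\pi)$ has a density when $|\pi|=\infty$, since it equals one of countably many variables that have densities.

\begin{proof}[Proof of Corollary~\ref{const}]
Considering the event $Z_1=1$ shows that the measures $\mu^{-t}\Pr(\la^tW\in\cdot)$ on $(0,\infty)$ increase with $t$. By Lemma~\ref{tail}(a) their limit $\nu$ is finite on bounded sets, and its total mass is infinite.

Take $t=\lfloor\log n/\log(1/\mu)\rfloor$. Since $n\mu^t\to\mu^{-\alpha}$, the intensities $\pi_n$ of the points $\la^tw_i$ converge to $\theta\mu^{-\alpha}\nu$. Moreover
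\[
 D=2t+\bigl\lceil\log_\la n+\log_\la\bigl((1-1/\la)R(\pi_n)\bigr)\bigr\rceil .
\]
Apply \eqref{Rconv} and Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{near}]
Let $\gamma=\log(1/\mu)/\log\la$, so $\gamma\to1$. By \cite[Corollary 4.17]{RW},
\[
 \Pr(0<W\le x/\eps)\sim4\eps x^\gamma
\]
as $\eps$ and $x$ tend to $0$, at any relative rates. Since $\theta\sim2\eps^2$, the intensities $\pi_n$ of the points $\eps(\eps^3n)^{1/\gamma}w_i$ converge to $8\,dx$. Moreover
\[
 D=\Bigl\lceil\frac{\log(\eps^3n)}{\log\la}+2\,\frac{\log(\eps^3n)}{\log(1/\mu)}+\frac{\log R(\pi_n)}{\log\la}\Bigr\rceil-1 .
\]
As $\log\la\sim\eps$, \eqref{Rconv} and Theorem~\ref{main} show that the centred diameter, multiplied by $\eps$, converges in distribution to $\log R(8\,dx)$. Theorem~\ref{smooth} completes the proof.
\end{proof}

\end{document}
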